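\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{On the Maximum Diversity Gain in Multiple-Relay Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits networks of half-duplex multiple-antenna relays with an arbitrary topology and quasi-static Rayleigh fading links. Oveis Gharan, Bayesteh and Khandani proved that their \textit{random sequential} (RS) amplify-and-forward scheme attains the largest diversity gain possible in such a network, namely the weight of a minimum cut. We give a short and elementary proof, which bounds one negative moment of the product of the path gains. After averaging over the unitary matrices of the relays, only one-dimensional Gamma integrals remain, and the condition for their convergence is the capacity constraint of the maximum-flow problem. No eigenvalue distribution, Laplace approximation or optimization over an outage region is needed. The estimate holds for interfering paths and at every multiplexing gain. It therefore also proves that the RS scheme has the optimum diversity-multiplexing tradeoff (DMT) in single-antenna two-hop multiple-access networks with at least two relays and no direct link.
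\end{abstract}

\section{Introduction}

\subsection{Motivation}

Relays protect a wireless transmission against fading by giving the message several routes to the receiver. At high SNR, this protection is measured by the diversity gain and, more generally, by the diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{zt}. Communication fails when all antenna pairs across some cut are in a deep fade. Hence, the diversity gain is at most the smallest number $d_G$ of antenna pairs that cross a cut.

The main theorem of Oveis Gharan, Bayesteh and Khandani \cite[Theorem 7]{obk} states that $d_G$ is attained in every network by the random sequential (RS) scheme, whose relays only rotate, scale and forward what they receive. The difficulty is that many paths pass through the same channel matrix, so that the path gains are dependent products of random matrices. Our aim is to show that this dependence can be handled in a few lines.

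\subsection{Related Works}

Yang and Belfiore introduced sequential slotted amplify-and-forward (AF) relaying in \cite{saf}, and gave AF schemes with the maximum diversity for layered multiple-antenna networks in \cite{yb}. For general networks, reference \cite{obk} sends the signal along the paths of a maximum flow. Its proof bounds the largest singular value of each path matrix through the singular values of the links and the angles between successive singular vectors. It then finds the joint SNR exponents of these quantities, using the eigenvalue analysis of \cite{zt}. Laplace's method reduces the outage probability to a linear program, which is solved by duality. The two-hop results of \cite{obk} are proved by separate computations. The sequel \cite{obk2} extends the singular-value approach to further multiple-antenna tradeoffs.

Independently, Sreeram \textit{et al.} \cite{sbk0,sbk} showed that the maximum diversity equals $d_G$, by the simplest earlier argument known to us. They activate one antenna pair at a time, which turns the network into $d_G$ edge-disjoint scalar paths. This avoids the dependence by changing the scheme, and so does not prove the theorem for RS. Moreover, the evaluation of the resulting channel rests on three further facts: the amplification coefficients may be ignored, the forwarded noise may be treated as white, and parallel product-Rayleigh channels have full diversity. Cut-set exponents of full-duplex networks can also be deduced from the capacity approximation of Avestimehr \textit{et al.} \cite{adt}, a much deeper result which uses nonlinear relays.

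The tools used below are classical. Bounding an error probability by a fractional moment is the method of Chernoff and of Gallager \cite{gal}; see \cite{sw,bai} for exponents of this kind in fading channels. Coon \textit{et al.} \cite{cwh,coon} use Mellin transforms, that is, moments of the link gains, to find the outage behavior of a single scalar AF chain.

\subsection{Contributions}

We prove \cite[Theorem 7]{obk} for the original scheme, with no restriction on the topology or on the numbers of antennas. The idea is as follows. Let $\mathbf G_i$ be the end-to-end matrix of the $i$'th path. Suppose that the link $e$ has a channel matrix $\mathbf H_e$ with $w_e$ entries and is used by $\beta_e$ paths. Given the channels, the paths are independent, and Jensen's inequality at each relay gives
\begin{equation*}
\mathbb E\prod_i\|\mathbf G_i\|^{-2\theta}\le \mathrm{const}\cdot\prod_e\mathbb E\|\mathbf H_e\|^{-2\theta\beta_e},\qquad 0<\theta<1 .
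\end{equation*}
The right-hand side is finite if $\beta_e\le w_e$ for all $e$, that is, if the paths form a flow. Markov's inequality then yields one unit of diversity per path.

This estimate replaces the singular-vector analysis, the eigenvalue exponents, Laplace's method and the linear program of \cite{obk}. The amplification coefficients and the forwarded noise only add a polynomial factor inside the expectation, so the auxiliary results of \cite{sbk} are not needed either. Beyond textbook probability and information theory, we use only the integral max-flow min-cut theorem. The same estimate proves \cite[Theorems 3--5]{obk}, and it bounds the error probability for every slot length, as well as the outage probability.

The scheme and the choice of paths are those of \cite{obk}. The reduction of a triangular channel to its diagonal appears in \cite{obk,sbk}, and the converse is the usual cut-set argument \cite{ct}. Our contribution is the moment estimate. We do not revisit the exact formula for non-interfering relays or the single-relay result of \cite[Theorems 1 and 6]{obk}.

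Sections II and III describe the model and the scheme. Section IV proves a lower-bound and an upper-bound on the DMT. Section V deduces the maximum diversity theorem from them, and Section VI concludes.

\subsection{Notations}

Bold letters denote vectors and matrices. We write $\mathbf A^H$, $|\mathbf A|$ and $\|\mathbf A\|$ for the conjugate transpose, the determinant and the Frobenius norm. Logarithms are in base 2, and $a^+=\max\{a,0\}$. The \textit{power} of a signal $\mathbf v$ is the mean of $\|\mathbf v\|^2$ for a fixed realization of the channels and, in the RS scheme, of the unitary matrices.

\section{System Model}

The network is a connected undirected graph $G=(V,E)$ on $V=\{0,1,\dots,K+1\}$. Node $0$ is the transmitter, node $K+1$ is the receiver, and the other nodes are half-duplex relays. Node $a$ has $N_a$ antennas, and $N=\max_aN_a$. When it listens, it receives
\begin{equation}
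\sum_{b:\{a,b\}\in E}\mathbf H_{a,b}\mathbf t_b+\mathbf n_a, \label{model}
\end{equation}
where $\mathbf t_b$ is the vector sent by node $b$ and $\mathbf n_a\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ is independent noise. The matrices $\mathbf H_{a,b}=\mathbf H_{b,a}^T$ have i.i.d. $\mathcal{CN}(0,1)$ entries, are independent for different edges, and are fixed during a block.\footnote{For non-reciprocal channels, the proofs are the same, with the two directions of a link counted as separate edges.} The power of each node, averaged over the block, is at most $P$, and we take $P\ge1$. The relays know their incoming channels, and the receiver knows the equivalent end-to-end channel.

For $e=\{a,b\}$, put $w_e=N_aN_b$ and $\|\mathbf H_e\|=\|\mathbf H_{a,b}\|$. The sum $X$ of the squared moduli of $w$ independent $\mathcal{CN}(0,1)$ variables has the density $x^{w-1}\exp(-x)/(w-1)!$. Hence,
\begin{equation}
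\mathbb E X^t<\infty\quad(t>-w),\qquad\quad \mathbb P\{X\le\epsilon\}\ge\frac{\epsilon^w}{3\,w!}\quad(0\le\epsilon\le1). \label{gamma}
\end{equation}

\begin{definition}
A cut-set is a set $\mathcal S\subseteq V$ which contains $0$ but not $K+1$. Its weight $w_G(\mathcal S)$ is the sum of $w_e$ over the edges between $\mathcal S$ and $\mathcal S^c$. We put $d_G=\min_{\mathcal S}w_G(\mathcal S)$.
\end{definition}

Consider a family of codes whose rate $R=R(P)$, in bits per symbol, is bounded away from zero. Its multiplexing gain and its diversity gain are
\begin{equation*}
r=\lim_{P\to\infty}\frac{R}{\log P},\qquad d(r)=\liminf_{P\to\infty}\frac{-\log\mathbb P\{\mathcal E\}}{\log P},
\end{equation*}
where $\mathcal E$ is the event of a decoding error. In \cite{obk}, $\mathcal E$ is the outage event, in which the mutual information per symbol is below $R$. All results below hold with either meaning of $\mathcal E$.

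\section{The Random Sequential (RS) Amplify-and-Forward Scheme}

The RS scheme of \cite{obk} uses $L$ paths $\mathrm p_1,\dots,\mathrm p_L$ from $0$ to $K+1$, with repetitions allowed. Path $i$ visits the distinct nodes $\mathrm p_i(0),\dots,\mathrm p_i(l_i)$, and $\beta_e$ is the number of paths that contain the edge $e$. A block has $S$ slots of $T'\ge1$ symbols each. The hop $(i,j)$, from $\mathrm p_i(j-1)$ to $\mathrm p_i(j)$, takes place in the slot $s_{i,j}\in\{1,\dots,S\}$. The timing is \textit{valid} if:
\begin{enumerate}
\item $s_{i,1}$ is strictly increasing in $i$, and $s_{i,j}$ is strictly increasing in $j$;
\item no node takes part in two hops in the same slot;
\item whenever $i<i'$ and $s_{i,j}=s_{i',j'}$, the nodes $\mathrm p_i(j)$ and $\mathrm p_{i'}(j'-1)$ are not adjacent.
\end{enumerate}
Thus, a path may suffer interference only from earlier paths. Running the paths one after another, with one hop per slot, is always valid.

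The transmitter uses a random Gaussian code-book with $2^{ST'R}$ words. In each symbol of the slot $s_{i,1}$, it sends an independent vector $\mathbf x_i\sim\mathcal{CN}(\mathbf 0,\frac P{N_0}\mathbf I)$. For $1\le j<l_i$, the relay $\mathrm p_i(j)$ multiplies the vector received on hop $(i,j)$ by $\alpha_{i,j}\mathbf U_{i,j}$ and sends the result on hop $(i,j+1)$. The $\mathbf U_{i,j}$ are uniformly distributed unitary matrices, independent of each other and of the channels. The coefficient $\alpha_{i,j}$ is the largest number in $(0,1]$ for which the output has power at most $P$.

Let $\mathbf y_i$ be the vector received on the last hop of path $i$. By condition 3 and induction over the slots, the signals on path $i$ do not involve $\mathbf x_{i+1},\dots,\mathbf x_L$. In particular, the interference on path $i$ does not involve $\mathbf x_i$. Therefore,
\begin{equation}
\mathbf y_i=a_i\mathbf G_i\mathbf x_i+(\text{a linear function of }\mathbf x_1,\dots,\mathbf x_{i-1})+\mathbf z_i, \label{tri}
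\end{equation}
where $a_i=\prod_{j<l_i}\alpha_{i,j}$, the Gaussian vector $\mathbf z_i$ is the accumulated noise, and
\begin{equation}
\mathbf G_i=\mathbf H_{\mathrm p_i(l_i),\mathrm p_i(l_i-1)}\,\mathbf U_{i,l_i-1}\cdots\mathbf H_{\mathrm p_i(2),\mathrm p_i(1)}\,\mathbf U_{i,1}\,\mathbf H_{\mathrm p_i(1),0}. \label{path}
\end{equation}
Let $\mathbf x$ and $\mathbf y$ stack the $\mathbf x_i$ and the $\mathbf y_i$. We write $\mathcal I=I(\mathbf x;\mathbf y)$ for their mutual information, given the realization of the channels and the unitary matrices. The outage event is $\{\mathcal I<SR\}$.

\section{Diversity-Multiplexing Tradeoff}

Subsection \textit{A} contains the moment estimate, and subsection \textit{B} the converse. Subsection \textit{C} applies them to two-hop networks and is not needed for Section V.

\subsection{General Lower-Bound}

\begin{thm}\label{lower}
Consider the RS scheme in a multiple-antenna network, with any path sequence, valid timing and slot length. Let $\theta_0=\min\{1,\min_{e:\beta_e>0}w_e/\beta_e\}$. For every $0<\theta<\theta_0$, there is a constant $C$, independent of $P$, such that
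\begin{equation}
\mathbb E\,2^{-\theta\mathcal I}\le CP^{-\theta L}. \label{moment}
\end{equation}
Consequently, $d_{RS}(r)\ge\theta_0(L-Sr)^+$.
\end{thm}

\begin{IEEEproof}
First, we bound $\mathcal I$ in terms of the path gains. Put $M=N+\left(\sum_{e}\|\mathbf H_e\|\right)^2$. By \eqref{model} and the triangle inequality, if all vectors sent in a slot have power at most $Q$, where $Q\ge1$, then all vectors received in it have power at most $MQ$. Taking $Q=P$ shows that $\alpha_{i,j}^2\ge1/M$, and so $a_i^2\ge M^{1-S}$. Applying the same observation slot by slot to the noise alone, and using $\alpha_{i,j}\le1$, shows that $\mathbf z_i$ has power at most $M^S$. Hence,
\begin{equation}
\mathcal I\stackrel{(a)}{\ge}\sum_{i=1}^LI(\mathbf x_i;a_i\mathbf G_i\mathbf x_i+\mathbf z_i)
\stackrel{(b)}{\ge}\sum_{i=1}^L\log\left|\mathbf I+\frac{Pa_i^2}{N_0M^S}\mathbf G_i^H\mathbf G_i\right|
\stackrel{(c)}{\ge}\sum_{i=1}^L\log\frac{P\|\mathbf G_i\|^2}{M^{2S}}. \label{info}
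\end{equation}
Here, $(a)$ follows from the chain rule and \eqref{tri}, $(b)$ holds because the covariance of $\mathbf z_i$ is at most $M^S\mathbf I$, and $(c)$ uses $N_0\le M$ and $|\mathbf I+\mathbf A|\ge\mathrm{Tr}\,\mathbf A$ for positive semi-definite $\mathbf A$.

Next, we average over one unitary matrix. Let $\mathbf U$ be uniformly distributed of size $n\le N$, and let $\mathbf A,\mathbf B$ be fixed nonzero matrices. We claim that
\begin{equation}
\mathbb E\|\mathbf{AUB}\|^{-2\theta}\le\kappa\,\|\mathbf A\|^{-2\theta}\|\mathbf B\|^{-2\theta},\qquad\kappa=\frac N{1-\theta}. \label{jensen}
\end{equation}
Indeed, $\|\mathbf{AUB}\|^2$ is the sum of $|\mathbf a^H\mathbf U\mathbf b|^2$ over the rows $\mathbf a^H$ of $\mathbf A$ and the columns $\mathbf b$ of $\mathbf B$. By unitary invariance, each term is distributed as $\|\mathbf a\|^2\|\mathbf b\|^2|U_{11}|^2$. Thus, $\|\mathbf{AUB}\|^2/(\|\mathbf A\|^2\|\mathbf B\|^2)$ is a convex combination of variables distributed as $|U_{11}|^2$. By Jensen's inequality, its moment of order $-\theta$ is at most $\mathbb E|U_{11}|^{-2\theta}$. This is at most $\kappa$, since $|U_{11}|^2$ equals $1$ for $n=1$, and has the density $(n-1)(1-x)^{n-2}\le N$ on $[0,1]$ for $n\ge2$.

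Now, fix the channels. Then $M$ is a constant and the $\mathbf G_i$ are independent. Using \eqref{info}, and then applying \eqref{jensen} once to each unitary matrix in \eqref{path}, we obtain
\begin{equation}
\mathbb E_{\mathbf U}\,2^{-\theta\mathcal I}
\le P^{-\theta L}M^{2SL}\prod_{i=1}^L\mathbb E_{\mathbf U}\|\mathbf G_i\|^{-2\theta}
\le P^{-\theta L}\kappa^{SL}M^{2SL}\prod_{e\in E}\|\mathbf H_e\|^{-2\theta\beta_e}. \label{factor}
\end{equation}
The factor $M^{2SL}$ is a polynomial in the independent variables $\|\mathbf H_e\|$. After expanding it, the mean of the right-hand side is $P^{-\theta L}$ times a fixed linear combination of products $\prod_e\mathbb E\|\mathbf H_e\|^{k_e-2\theta\beta_e}$ with $k_e\ge0$. These are finite by \eqref{gamma}, because $\theta\beta_e<w_e$. This proves \eqref{moment}. By Markov's inequality, the outage probability is at most
\begin{equation}
2^{\theta SR}\,\mathbb E\,2^{-\theta\mathcal I}\le P^{-\theta(L-Sr)+o(1)}, \label{markov}
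\end{equation}
and letting $\theta\uparrow\theta_0$ gives the stated diversity gain.

Finally, the error probability obeys \eqref{markov} up to a constant factor, by the usual pairwise bound for Gaussian code-books (as in \cite{zt}). After whitening the noise, the code sees $T'$ uses of a channel $\mathbf x\mapsto\mathbf F\mathbf x+\mathbf n$ with $2^{\mathcal I}=|\mathbf I+\frac P{N_0}\mathbf F^H\mathbf F|$. Two codewords with the difference $\boldsymbol\Delta$ are confused with probability at most $\exp(-\|\mathbf F\boldsymbol\Delta\|^2/4)$. The mean of this bound over the code-book is $|\mathbf I+\frac P{2N_0}\mathbf F^H\mathbf F|^{-T'}\le2^{T'(LN_0-\mathcal I)}$. With $u=2^{SR+LN_0-\mathcal I}$, the union bound gives a conditional error probability of at most $\min\{1,u^{T'}\}\le u^\theta$, and we take expectations.
\end{IEEEproof}

\textit{Remark 1-} For single-antenna nodes, $\theta_0=1/\max_e\beta_e$, and the bound on $d_{RS}(r)$ is \cite[Theorem 4]{obk}.

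\subsection{Cut-Set Upper-Bound}

The following form of the cut-set bound \cite{ct} is standard. We prove it for completeness.

\begin{thm}\label{upper}
Let $\mathcal S$ be a cut-set, and let $\nu$ be the total number of antennas in $\mathcal S^c$. Every scheme satisfies $d(r)\le w_G(\mathcal S)(1-r/\nu)^+$, even if the relays are full-duplex and all nodes know all channels.
\end{thm}

\begin{IEEEproof}
Fix the channels, and let $\mathbf H$ be the channel matrix from $\mathcal S$ to $\mathcal S^c$. Let $W$ be the message and $T$ the block length. At time $t$, let $X_t$ be the vector sent by $\mathcal S$, and let $Y_t$ and $Z_t$ be the received vector and the noise in $\mathcal S^c$. Given any shared randomness, the past outputs $Y^{t-1}$ determine what $\mathcal S^c$ sends at time $t$. Hence, by the chain rule, the Gaussian bound on entropy and concavity,
\begin{equation}
I(W;Y^T)\le\sum_{t=1}^T\big[h(\mathbf HX_t+Z_t)-h(Z_t)\big]\le T\nu\log\left(1+|V|P\|\mathbf H\|^2\right). \label{cut}
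\end{equation}
Fix $0<\delta<1$. The right-hand side is at most $(1-\delta)TR$ on the event
\begin{equation*}
\|\mathbf H\|^2\le\frac{2^{(1-\delta)R/\nu}-1}{|V|P}=P^{(1-\delta)r/\nu-1+o(1)}.
\end{equation*}
On this event, the network is in outage. Moreover, as $TR\ge1$, Fano's inequality gives $p+h_2(p)\ge\delta$, where $p$ is the conditional error probability and $h_2$ is the binary entropy. Thus, $p$ is at least a positive constant that depends only on $\delta$. Since $\mathbf H$ consists of $w_G(\mathcal S)$ independent Gaussian entries and zeros, \eqref{gamma} yields
\begin{equation*}
\mathbb P\{\mathcal E\}\ge P^{-w_G(\mathcal S)\left(1-(1-\delta)r/\nu\right)^+-o(1)}.
\end{equation*}
Letting $\delta\downarrow0$ proves the theorem.
\end{IEEEproof}

\subsection{Two-Hop Multiple-Access Scenario}

Consider $J\ge1$ transmitters and $K\ge2$ relays, where every node has a single antenna. Each relay is adjacent to all transmitters and to the receiver, no transmitter is adjacent to the receiver, and the links among the relays are arbitrary. Following \cite{obk}, we cycle $B$ times through the $K$ two-hop paths with $s_{i,j}=i+j-1$, so that $L=BK$ and $S=BK+1$. All transmitters send during each first hop, using independent code-books. The timing is valid, since consecutive paths use different relays and there is no direct link.

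\begin{thm}[{\cite[Theorems 3 and 5]{obk}}]
Let $r$ be the sum of the multiplexing gains of the transmitters. The RS scheme achieves a diversity gain of at least $\left(K(1-r)-r/B\right)^+$. As $B\to\infty$, this tends to the optimum DMT, which is $K(1-r)^+$.
\end{thm}

\begin{IEEEproof}
For $J=1$, the lower-bound is Theorem \ref{lower} with $\theta_0=1/B$. In general, for a nonempty set $\mathcal A$ of transmitters, let $\mathcal I_{\mathcal A}$ be the mutual information between their inputs and $\mathbf y$, given all other inputs. Known inputs can be subtracted from $\mathbf y$. Hence, the proof of \eqref{moment} applies to each $\mathcal I_{\{m\}}$, with the links of all transmitters included in $M$. As $\mathcal I_{\mathcal A}\ge\mathcal I_{\{m\}}$ for $m\in\mathcal A$, the bound \eqref{moment} holds for every $\mathcal I_{\mathcal A}$. With $R$ the sum rate, \eqref{markov} therefore bounds the probability that $\mathcal A$ is in outage. By the same pairwise argument, it also bounds the probability that $\mathcal A$ is the set of wrongly decoded transmitters. A union bound over $\mathcal A$ proves the lower-bound.

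For the converse, merge the transmitters into one node, and apply Theorem \ref{upper} with $\mathcal S^c=\{K+1\}$, for which $\nu=1$ and $w_G(\mathcal S)=K$.
\end{IEEEproof}

\section{Maximum Diversity in General Multi-Hop Multiple-Antenna Networks}

The main theorem is the case $r=0$ of Theorems \ref{lower} and \ref{upper}.

\begin{thm}[{\cite[Theorem 7]{obk}}]\label{main}
For every graph $G$ and all numbers of antennas, the maximum diversity gain of the network is
\begin{equation*}
d_G=\min_{\mathcal S}w_G(\mathcal S).
\end{equation*}
The RS scheme achieves it with a suitable sequence of $d_G$ paths, under any valid timing and with any slot length.
\end{thm}

\begin{IEEEproof}
By Theorem \ref{upper}, no scheme has a diversity gain above $d_G$. Give each edge $e$ the integer capacity $w_e$. The integral max-flow min-cut theorem \cite{ff} states that there are $L=d_G$ paths from $0$ to $K+1$, with repetitions allowed, such that $\beta_e\le w_e$ for every $e$. For these paths, $\theta_0=1$, and Theorem \ref{lower} gives $d_{RS}(0)\ge L=d_G$.
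\end{IEEEproof}

\textit{Remark 2-} Any longer path sequence that contains these $d_G$ paths also achieves $d_G$, as noted in \cite[Remark 9]{obk}. It suffices to drop the terms of the other paths after step $(a)$ of \eqref{info}, since they are non-negative.

\textit{Remark 3-} The unitary matrices can be drawn once and used for all blocks and all values of $P$. Indeed, the variable $M^{2SL}\prod_i\|\mathbf G_i\|^{-2\theta}$ does not depend on $P$, and for the paths of Theorem \ref{main} it has a finite mean for each $0<\theta<1$. By Fubini's theorem, for almost every choice of the unitary matrices, its mean over the channels is finite for all rational $\theta\in(0,1)$. By \eqref{info}, every such choice satisfies \eqref{moment}, and hence achieves $d_G$.

\section{Conclusion}

We have derived the maximum diversity theorem for the RS scheme from one moment estimate. Jensen's inequality separates the links of each path, and independence separates the links of the network. A link with $w_e$ antenna pairs can then carry $w_e$ paths, because $\|\mathbf H_e\|^{-2}$ has finite moments of all orders below $w_e$. The same estimate gives a lower-bound on the DMT for every valid schedule, and the optimum DMT of single-antenna two-hop multiple-access networks with at least two relays and no direct link.

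\end{document}
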